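\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\adpt}{\mathrm{adpt}}
\newcommand{\strike}{\textnormal{\textsc{strike}}}
\newcommand{\comb}{\textnormal{\textsc{comb}}}

\title{Maximum Selection with Adaptive Adversarial Comparators:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider selecting the maximum of $n$ numbers when an adaptive adversary
decides every comparison between numbers at most $1$ apart. Acharya,
Falahatgar, Jafarpour, Orlitsky, and Suresh proved that
$O(n\log(1/\epsilon))$ comparisons suffice to find a number within $2$ of the
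maximum, with error probability less than $\epsilon$.

We prove their theorem with a simpler algorithm and a shorter analysis. The
algorithm is a single loop with one parameter. Its cost follows from counting
losses, and its error bound from the inequality $(1-\alpha)(1+\alpha)\le1$.
It never makes more than $3n\lceil\log_2(1/\epsilon)\rceil$ comparisons.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
A judge or a measuring device can often rank two very different items
correctly while being unreliable on similar ones. Ajtai, Feldman, Hassidim,
and Nelson~\cite{AFHN} modeled this by letting an adversary decide each
comparison between values that differ by at most $1$. The maximum then cannot
be identified, and the best that can be guaranteed is a value within $2$ of
it. They showed that deterministic algorithms need superlinearly many
comparisons for this guarantee, and asked whether randomized algorithms can
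manage with linearly many.

Acharya, Falahatgar, Jafarpour, Orlitsky, and Suresh~\cite{AFJOS} showed that
they can, even if the adversary adapts to the run of the algorithm. This paper
gives a short, self-contained proof of that result, with the same dependence
on $n$ and on the error probability.

\subsection{Maximum selection via strikes}
As in~\cite{AFJOS}, we use two operations. The first compares a random
\emph{pivot} with all remaining inputs and keeps those that beat it. Once some
pivot is within $1$ of the maximum, everything that remains is an acceptable
answer. But pivots can be slow, since the adversary may let every input beat
them. The second operation compares the inputs in random pairs. This forces
about half of them to lose, but the maximum may be among the losers.

We perform each operation once per round, on the same set. The loser of a pair
receives a \emph{strike}, which it keeps, and an input with $k$ strikes is
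out. Each strike pays for three comparisons. Moreover, in any round the
maximum is no more likely to receive a strike than the pivot is to be within
$1$ of it. The adversary needs the first event to occur $k$ times before the
second occurs once, and we show that this has probability less than $2^{-k}$.

\subsection{Organization}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:results} compares
our result and proof with earlier ones. Section~\ref{sec:alg} contains the
algorithm and its entire analysis.

\section{Notations and preliminaries}
\label{sec:prelim}
The input is a multiset $\cX=\{x_1,\ldots,x_n\}$ of real numbers, fixed in
advance and hidden from the algorithm. Inputs with different indices are
different objects even if their values agree. We fix one input of largest
value and call it $x^*$. Logarithms are to base $2$.

A \emph{query} names two inputs, and the comparator declares that one
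\emph{beats} the other. The larger must win if they differ by more than $1$.
Equivalently,
\begin{equation}
\label{eq:comp}
x\text{ beats }y\quad\Longrightarrow\quad x\ge y-1 .
\end{equation}
An \emph{adaptive adversary} chooses the answers subject only
to~\eqref{eq:comp}. It knows the values, the algorithm, and all earlier
queries and answers. We also let it see every random choice the algorithm has
already made, and answer a repeated query differently.

\begin{definition}
An input $x$ is a \emph{$t$-approximation} if $x\ge x^*-t$. We call the
$1$-approximations \emph{good}.
\end{definition}

\noindent
Thus $x^*$ is good, and by~\eqref{eq:comp} only good inputs can beat $x^*$.

We use the notation of~\cite{AFJOS}. For an algorithm $\cA$, let
$q_n^{\cA,\adpt}$ be its expected number of queries, and let
$\cE_n^{\cA,\adpt}(t)$ be the probability that its output is less than
$x^*-t$. Both are taken in the worst case over $\cX$ and over adaptive
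adversaries.

\section{Previous and new results}
\label{sec:results}
Ajtai et al.~\cite{AFHN} found a $2$-approximation deterministically with
$2n^{3/2}$ queries, and proved that deterministic algorithms need
$\Omega(n^{4/3})$. With randomization they found a $3$-approximation with
$O(n)$ queries. Acharya et al.~\cite[Theorem~15]{AFJOS} gave an algorithm
\comb{} with
\[
q_n^{\comb,\adpt}=O\!\left(n\log\tfrac1\epsilon\right)
\qquad\text{and}\qquad
\cE_n^{\comb,\adpt}(2)<\epsilon .
\]
Theorem~\ref{thm:main} proves both guarantees for a different algorithm,
\strike. Table~\ref{tab:results} lists these bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
algorithm & approximation & error probability & queries\\ \hline
deterministic~\cite{AFHN} & $2$ & $0$ & $2n^{3/2}$\\ \hline
sampled tournament~\cite{AFHN} & $3$ & $\le n^{-c}$, $c$ fixed & $O(n)$\\ \hline
quick-select~\cite{AFJOS} & $2$ & $0$ & $\binom n2$\\ \hline
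\comb~\cite{AFJOS} & $2$ & $<\epsilon$ & $177\,n\log\frac1\epsilon$\\ \hline
\strike{} (this paper) & $2$ & $<\epsilon$ &
$3n\lceil\log\frac1\epsilon\rceil$\\ \hline
\end{tabular}
\caption{Upper bounds against the adaptive adversary. The constant $177$ is
the one obtained in the proof in~\cite{AFJOS}.}
\label{tab:results}
\end{table}

Later work treats a limited number of rounds~\cite{GKKNWZ,Trevisan} and a
multiplicative form of the $3$-approximation~\cite{AGS}. Random pivots alone
give a linear expected cost when all answers are fixed in
advance~\cite{AFJOS,MPSS}, but an adaptive adversary can make their cost
quadratic~\cite{AFHN,AFJOS}. The analysis of \comb{} is the only earlier proof
of the theorem that we know.

The algorithm \comb{} works in phases. Phase $i$ starts with about
$9\log\frac1\epsilon$ pivots. If more than two thirds of its inputs survive,
it runs about $25(4/3)^i\log\frac1\epsilon$ random pairings and keeps the
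inputs that win more than three quarters of the time. The cost analysis shows
that each phase shrinks the set, and balances this against the growing number
of pairings. The error analysis splits into cases according to whether the
fraction of good inputs exceeds $1/8$, applies a Chernoff bound in each phase,
and sums over the phases.

Two changes remove these steps. First, losses accumulate over the whole run.
Queries can then be charged to losses, so neither the algorithm nor the proof
has to check that the set shrinks quickly. Second, the pivot and the pairing
are drawn from the same set. The fraction $\alpha$ of good inputs then enters
the error analysis only through $(1-\alpha)(1+\alpha)$, which is at most $1$
for every $\alpha$. This replaces the case split, the tail bound for each
phase, and the union bound, together with the growing schedule that the union
bound required.

The ingredients have earlier sources. That one good pivot secures a
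$2$-approximation is observed in~\cite{AFHN} and~\cite{AFJOS}; we reprove it
in Lemma~\ref{lem:failure}. Both papers also use the idea that good inputs are
either easy to sample or unlikely to meet the maximum. Combining pivots with
random pairings is due to~\cite{AFJOS}. Removal after $k$ losses is the usual
rule of a multiple-elimination tournament, and repeated losses are also used
to find the maximum despite a bounded number of lies~\cite{RGL}. The
exponential potential in Lemma~\ref{lem:race} is a standard supermartingale
device. Our contribution is the two changes above and the proof they allow.

\section{Algorithm}
\label{sec:alg}

\subsection{Quick-select with strikes}
The algorithm keeps a set $S$ of remaining inputs and a count of strikes for
each input. A \emph{pairing} of $S$ is a collection of $\lfloor|S|/2\rfloor$
disjoint pairs from $S$, so one input has no partner when $|S|$ is odd.

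\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Algorithm} \strike{} -- Quick-select with strikes\\[3pt]
\textbf{input:} $\cX$, an integer $k\ge1$\\
\hspace*{1.5em}$S\leftarrow\cX$; all inputs start with no strikes\\
\hspace*{1.5em}\textbf{while} $S\ne\emptyset$\\
\hspace*{3em}1. draw a pivot $p\in S$ and a pairing of $S$, uniformly and
independently\\
\hspace*{3em}2. compare each pair, and give its loser a strike\\
\hspace*{3em}3. compare $p$ with every other input in $S$\\
\hspace*{3em}4. keep in $S$ only the inputs that beat $p$ in step 3 and have
fewer than $k$ strikes\\
\hspace*{1.5em}\textbf{end while}\\
\textbf{output:} the last pivot
\end{minipage}}
\end{center}

The pivot takes part in the pairing like any other input, and strikes are
given only in step~2. A \emph{round} is one pass through the loop. Each round
removes its pivot, so there are at most $n$ rounds.

\subsection{Query complexity}

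\begin{lemma}
\label{lem:cost}
Every run of \strike{} makes at most $3kn$ queries.
\end{lemma}
\begin{proof}
A round with $|S|=m$ gives $\lfloor m/2\rfloor$ strikes and makes
$\lfloor m/2\rfloor+(m-1)\le3\lfloor m/2\rfloor$ queries. An input receives at
most one strike per round and is removed once it has $k$, so at most $kn$
strikes are given in all.
\end{proof}

\subsection{Approximation error}
Let $F$ be the event that no pivot is good and $x^*$ receives $k$ strikes.

\begin{lemma}
\label{lem:failure}
Unless $F$ occurs, the output is a $2$-approximation.
\end{lemma}
\begin{proof}
If some pivot $p$ is good, then the output is $p$ or an input that beat $p$,
so by~\eqref{eq:comp} it is at least $p-1\ge x^*-2$. If no pivot is good, then
$x^*$ is never a pivot and beats every pivot it meets. Since $S$ ends empty,
$x^*$ must have received $k$ strikes, and $F$ occurs.
\end{proof}

\begin{lemma}
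\label{lem:race}
For every input and every adaptive adversary, $\Pr(F)<2^{-k}$.
\end{lemma}
\begin{proof}
Let $s_i$ be the number of strikes that $x^*$ receives in the first $i$
rounds, and put
\[
Z_i=\begin{cases}
2^{s_i} & \text{if none of the first $i$ pivots is good,}\\
0 & \text{otherwise.}
\end{cases}
\]
After the algorithm stops, $Z_i$ stays constant. Thus $Z_0=1$, and $Z_n=2^k$
on $F$.

Condition on everything that happened before round $i$. If $x^*$ has left $S$,
then $Z_i\le Z_{i-1}$. Otherwise, suppose $g$ of the $m$ inputs in $S$ are
good, and let $\alpha=g/m>0$. Let $A$ be the indicator that the pivot of round
$i$ is good, and $B$ the indicator that $x^*$ has a good partner in its
pairing. These are decided by the two draws in step~1, so they are
independent, and $\EE A=\alpha$. Given that $x^*$ has a partner, that partner
is uniform among the other $m-1$ inputs, and so is good with probability
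$\frac{g-1}{m-1}\le\frac gm$. Hence $\EE B\le\alpha$.

Only a good partner can give $x^*$ a strike. So, whatever the adversary
answers,
\[
Z_i\le(1-A)(1+B)\,Z_{i-1},
\]
and the conditional expectation of $Z_i$ is at most
$(1-\alpha)(1+\alpha)Z_{i-1}=(1-\alpha^2)Z_{i-1}$.

It follows that $\EE Z_i\le\EE Z_{i-1}$ for every $i$, with strict inequality
for $i=1$. Therefore $2^k\Pr(F)\le\EE Z_n<1$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $n\ge1$, $0<\epsilon<1$, and $k=\lceil\log\frac1\epsilon\rceil$. Then
\[
q_n^{\strike,\adpt}\le3n\left\lceil\log\tfrac1\epsilon\right\rceil
\qquad\text{and}\qquad
\cE_n^{\strike,\adpt}(2)<\epsilon .
\]
The query bound holds in every run, not only in expectation.
\end{theorem}
\begin{proof}
The query bound is Lemma~\ref{lem:cost}. By Lemmas~\ref{lem:failure}
and~\ref{lem:race}, the error probability is less than $2^{-k}\le\epsilon$.
\end{proof}

\paragraph{Remark.}
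For $\epsilon\le\frac12$, which includes the range assumed in the proof
in~\cite{AFJOS}, the query bound is at most $6n\log\frac1\epsilon$. The
ceiling can also be removed for $\epsilon>\frac12$, in expectation. With
probability $2(1-\epsilon)$ run \strike{} with $k=1$, and otherwise output any
input. This succeeds with probability greater than $1-\epsilon$, and its
expected number of queries is at most
$6n(1-\epsilon)\le6n\log\frac1\epsilon$.

\end{document}
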